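\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bMt}{\widetilde{\mathbf M}}
\newcommand{\bMc}{\mathbf M^{\mathrm{comm}}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Rc}{R^{\mathrm{comm}}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\Cell}{\mathcal Cell}
\newcommand{\val}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A strictly commutative model for Quinn spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laures and McClure that the Quinn spectrum of a commutative ad theory is naturally weakly equivalent to a commutative symmetric ring spectrum. The commutative model is written down directly: its $k$-th space is made of ads whose value on each cell is factored into $k$ factors. No operads, bar constructions or rectification theorems are used.
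\end{abstract}

\maketitle

\section{Introduction}

Quinn \cite{Q} showed how to make a spectrum out of a bordism-type theory. Laures and McClure \cite{LM1} axiomatized the input as an \emph{ad theory} and refined the output to a symmetric spectrum $\bM$, which is a ring spectrum if the ad theory is multiplicative. In \cite[Theorem 1.1]{LM2} they proved that $\bM$ has a commutative model if the ad theory is commutative. This covers topological bordism, Poincar\'e bordism and the symmetric L-theory of commutative rings. We give a new proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $\bM$ be the symmetric ring spectrum of a commutative ad theory. There are maps of symmetric ring spectra
\[
\bM\xleftarrow{\ p\ }\bMt\xrightarrow{\ q\ }\bMc
\]
such that $\bMc$ is commutative and $p$ and $q$ are weak equivalences in every level $k\geq1$, hence stable equivalences. The whole diagram is natural for strict maps of commutative ad theories.
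\end{thm}

The multiplication of $\bM$ is commutative up to isomorphism of ads, so one would like to divide out by isomorphism. The obstacle is that ads have automorphisms. We remove them by \emph{labelling} each cell of an ad of degree $k$ with an isomorphism from a product $x_1\boxtimes\cdots\boxtimes x_k$ to the value of the ad on that cell. Labels multiply by concatenation, and $\Sigma_k$ permutes their letters. The labelled ads form $\bMt$, and their isomorphism classes form $\bMc$. The map $p$ is an equivalence because labels can be chosen freely, one cell at a time. The map $q$ is an equivalence because labelled ads have no nontrivial automorphisms.

The proof in \cite{LM2} constructs a monad which acts on a multisemisimplicial model of $\bM$, and then applies the bar construction. To control the homotopy type of the result it uses a freeness theorem for permutations of smash powers \cite[Appendix A]{LM2} and the existence of multisimplicial degeneracies \cite{Mc}. We need none of this, nor a general rectification theorem such as that of \cite{EM}. From \cite{LM2} we take only definitions, and from \cite{LM1} the definitions and the construction of $\bM$. We also quote three standard results: Mac Lane's coherence theorem, the homotopy invariance of geometric realization, and the fact that $\pi_*$-isomorphisms are stable equivalences.

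Two ideas in the proof come from earlier work. Schlichtkrull and Solberg \cite{SS}, refining the classical strictification of monoidal categories by words, make a permutative category strictly commutative by placing $k$-tuples of objects in level $k$. Our labels are a signed and pointed version of their tuples. The idea of making an independent choice on each cell is from \cite[Section 6]{LM2}, where the choice is an order of multiplication. What we add is that, for ads, these two ideas give the commutative spectrum and the comparison maps at once. For particular theories there are other routes to $E_\infty$ structures, due to Lurie for L-theory (see the introduction of \cite{LM2}) and to Blakey and Keenan \cite{BK} for smooth bordism. They do not treat general ad theories. We do not revisit the further results of \cite{LM2} on $M\mathrm{STop}$ and the symmetric signature.

\begin{remark}
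Level $0$ has to be excluded in Theorem \ref{main}. The $0$-th space of $\bM$ is the discrete monoid of ads of degree $0$ on a point, which need not be commutative, whereas the $0$-th space of a commutative symmetric ring spectrum is a commutative monoid.
\end{remark}

Section \ref{ads} recalls the definitions. Section \ref{labels} introduces labels, and Section \ref{spectra} uses them to construct the diagram of Theorem \ref{main}. Section \ref{proof} shows that $p$ and $q$ are equivalences.

\subsection*{Notation}
Spaces are compactly generated. A permutation $\alpha\in\Sigma_k$ acts on a $k$-tuple by moving the $j$-th entry to position $\alpha(j)$, and $|\alpha|\in\Z/2$ is its parity. We write $\chi\in\Sigma_{k+l}$ for the permutation which moves the first $k$ entries past the last $l$; thus $|\chi|=kl$. For $\bn=(n_1,\dots,n_k)$ we put $\Delta^\bn=\Delta^{n_1}\times\cdots\times\Delta^{n_k}$.

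\section{Commutative ad theories}\label{ads}

We list the parts of the definitions that will be used. The sources are \cite[Sections 3, 17 and 18]{LM1} and \cite[Sections 2 and 3]{LM2}.

\subsection*{The target category}
This is a small category $\A$ with an involution $i$, a dimension function $x\mapsto|x|\in\Z$, and $i$-invariant objects $\emptyset_n$ of dimension $n$. Morphisms do not lower dimension, and $i$ preserves it. There is a strict monoidal structure $(\boxtimes,\varepsilon)$ which adds dimensions and satisfies
\[
(ix)\boxtimes y=i(x\boxtimes y)=x\boxtimes(iy),\qquad
x\boxtimes\emptyset=\emptyset=\emptyset\boxtimes x
\]
on objects and morphisms. In particular $f\boxtimes1_\emptyset=1_\emptyset=1_\emptyset\boxtimes f$ for an isomorphism $f$. Finally there is a natural isomorphism
$\gamma_{x,y}:x\boxtimes y\to i^{|x||y|}y\boxtimes x$ such that
\begin{gather}
\gamma_{ix,y}=i\gamma_{x,y}=\gamma_{x,iy},\qquad
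\gamma_{x,\emptyset}=1,\quad\gamma_{\emptyset,y}=1,\quad\gamma_{x,\varepsilon}=1,\label{g1}\\
i^{|x||y|}\gamma_{y,x}\circ\gamma_{x,y}=1,\qquad
\gamma_{x\boxtimes y,z}=i^{|y||z|}(\gamma_{x,z}\boxtimes1)\circ(1\boxtimes\gamma_{y,z}).\label{g2}
\end{gather}

\subsection*{Ads}
For a ball complex $K$, the category $\Cell(K)$ consists of the oriented cells $c$ of $K$ and objects $\emptyset_n$. Its morphisms come from proper inclusions of cells, and $i$ reverses orientation. A \emph{pre $K$-ad} of degree $k$ is a functor $F:\Cell(K)\to\A$ which lowers dimension by $k$ and commutes with $i$ and $\emptyset$. By an \emph{isomorphism} of pre $K$-ads we mean a natural isomorphism which commutes with $i$ and is the identity on the objects $\emptyset_n$.

An ad theory singles out certain pre $K$-ads, called \emph{$K$-ads}. They include the trivial pre $K$-ad, which has value $\emptyset$ everywhere, and they are preserved by $i$, by restriction and by isomorphisms of ball complexes. We use the following axioms.
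\begin{itemize}
\item[(A1)] A pre $K$-ad which restricts to an ad on every closed cell is an ad.
\item[(A2)] Every $K$-ad is the restriction to $K\times0$ of a $(K\times I)$-ad.
\item[(A3)] If $K'$ subdivides $K$, then for every $K'$-ad there is a $K$-ad which agrees with it on all common subcomplexes of $K$ and $K'$.
\item[(A4)] A pre $K$-ad which is isomorphic to an ad is an ad.
\end{itemize}

\begin{remark}\label{transport}
Let $F$ be an ad, and suppose given isomorphisms $\phi(c):F(c)\to y(c)$ for all oriented cells $c$, with $\phi(ic)=i\phi(c)$. Conjugating the morphisms of $F$ by $\phi$ makes $y$ a pre-ad and $\phi$ an isomorphism. By (A4), $y$ is an ad. We call this \emph{transporting} $F$ along $\phi$.
\end{remark}

\subsection*{The ring spectrum $\bM$}
A symmetric ring spectrum amounts to the following data: based $\Sigma_k$-spaces $X_k$ for $k\geq0$; associative, $\Sigma_k\times\Sigma_l$-equivariant products $X_k\wedge X_l\to X_{k+l}$ with a unit in $X_0$; and a based map $\eta:S^1\to X_1$ which is \emph{central}, meaning that $\chi(x\,\eta(t))=\eta(t)\,x$. The structure maps of the spectrum are multiplication by $\eta$. The ring spectrum is \emph{commutative} if $\chi(xy)=yx$ for all $x$ and $y$.

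Let $R_k$ be the $k$-fold multisemisimplicial set whose $\bn$-simplices are the $\Delta^\bn$-ads of degree $k$, based at the trivial ads. The space $M_k$ is the realization of $R_k$ with the basepoint simplices collapsed to a point. For $F$ in $R_k$, $G$ in $R_l$ and $\alpha\in\Sigma_k$, the ads $\alpha F$ and $FG$ are given by
\begin{equation}\label{ops}
(\alpha F)(c)=i^{|\alpha|}F(\alpha_\#c),\qquad
(FG)(c\times d)=i^{l\dim c}F(c)\boxtimes G(d).
\end{equation}
Here $\alpha_\#$ is induced by the homeomorphism $\Delta^{\alpha\bn}\to\Delta^\bn$ which permutes the factors. On realizations one puts
\begin{equation}\label{real}
\alpha[s,F]=[\alpha s,\alpha F],\qquad [s,F][t,G]=[(s,t),FG],\qquad \eta(t)=[t,E],
\end{equation}
where $E$ is the $\Delta^1$-ad of degree $1$ with value $\varepsilon$ on the positively oriented edge and $\emptyset$ on the vertices. The unit is the ad on a point with value $\varepsilon$. This is the symmetric ring spectrum $\bM$ of \cite[Theorem 18.5]{LM1}.

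Let us compare $\chi(FG)$ with $GF$. Put $r=\dim c$, $s=\dim d$ and $N=kl+rs+lr$. Since $\chi_\#(d\times c)=i^{rs}(c\times d)$, we have
\[
(\chi(FG))(d\times c)=i^NF(c)\boxtimes G(d),\qquad
(GF)(d\times c)=i^{ks}G(d)\boxtimes F(c).
\]
The objects $F(c)$ and $G(d)$ have dimensions $r-k$ and $s-l$, and
\begin{equation}\label{sign}
N+(r-k)(s-l)\equiv ks\pmod2.
\end{equation}
So by \eqref{g1} and the naturality of $\gamma$ we have an isomorphism of ads
\begin{equation}\label{theta}
\theta:\chi(FG)\to GF,\qquad\theta(d\times c)=i^N\gamma_{F(c),G(d)}.
\end{equation}
(For morphisms which raise dimension the sign $|x||y|$ may change. For these, naturality of $\gamma$ is understood as in \cite[Section 6]{LM2}, namely as the compatibility of $\theta$ with the morphisms of the two ads. Elsewhere we use naturality only for isomorphisms.)

A \emph{strict map} of commutative ad theories is a functor of target categories which preserves dimension, $i$, $\emptyset$, $\boxtimes$, $\varepsilon$ and $\gamma$, and takes ads to ads.

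\section{Words and labels}\label{labels}

\begin{definition}
A \emph{word of length $k\geq0$} is either a formal symbol $i^e(x_1,\dots,x_k)$, with $e\in\Z/2$ and objects $x_j$ of $\A$, or a \emph{null word} $0_n$, of which there is one for each $n\in\Z$. The \emph{value} of a word is given by
\[
\val{i^e(x_1,\dots,x_k)}=i^e\,x_1\boxtimes\cdots\boxtimes x_k,\qquad\val{0_n}=\emptyset_n,
\]
an empty product being $\varepsilon$. We write $|w|$ for the dimension of $\val w$. The involution $i$ changes $e$ and fixes the null words. Words are multiplied by concatenating them and adding the exponents $e$; a product with a null factor is the null word of the appropriate length and dimension.
\end{definition}

Thus $\val{iw}=i\val w$ and $\val{vw}=\val v\boxtimes\val w$. The null words are there to provide basepoints.

\begin{lemma}\label{coherence}
There are an action of $\Sigma_k$ on the words of length $k$, and isomorphisms $\gamma_{\alpha,w}:\val w\to\val{\alpha w}$, such that
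\begin{itemize}
\item[(i)] $\gamma_{\alpha\beta,w}=\gamma_{\alpha,\beta w}\circ\gamma_{\beta,w}$,
\item[(ii)] $\alpha(iw)=i(\alpha w)$ and $\gamma_{\alpha,iw}=i\gamma_{\alpha,w}$,
\item[(iii)] $(\alpha\times\beta)(vw)=(\alpha v)(\beta w)$ and $\gamma_{\alpha\times\beta,vw}=\gamma_{\alpha,v}\boxtimes\gamma_{\beta,w}$,
\item[(iv)] $\chi(vw)=i^{|v||w|}wv$ and $\gamma_{\chi,vw}=\gamma_{\val v,\val w}$.
\end{itemize}
Null words $w$ are fixed, and for them $\gamma_{\alpha,w}=1$.
\end{lemma}

\begin{proof}
We absorb the signs into the morphisms. Let $\G$ have the same objects as $\A$, and let a morphism $x\to y$ in $\G$ be a pair $(e,f)$ with $e\in\Z/2$ and $f:x\to i^ey$ an isomorphism of $\A$. Put
\[
(e',f')\circ(e,f)=(e+e',\,i^ef'\circ f),\qquad
(e,f)\boxtimes(e',f')=(e+e',\,f\boxtimes f').
\]
By \eqref{g1} the morphisms $(|x||y|,\gamma_{x,y}):x\boxtimes y\to y\boxtimes x$ are natural in $\G$, and \eqref{g2} says that they make $\G$ an ordinary symmetric strict monoidal category.

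By Mac Lane's coherence theorem \cite{ML}, each $\alpha\in\Sigma_k$ therefore determines a morphism
\[
(e_\alpha,f_\alpha):x_1\boxtimes\cdots\boxtimes x_k\to x_{\alpha^{-1}(1)}\boxtimes\cdots\boxtimes x_{\alpha^{-1}(k)}
\]
of $\G$, the composite of the symmetries given by any factorization of $\alpha$ into adjacent transpositions. These morphisms respect composition and block sum, and $\chi$ gives the symmetry which interchanges the two blocks. For $w=i^e(x_1,\dots,x_k)$ define
\[
\alpha w=i^{e+e_\alpha}(x_{\alpha^{-1}(1)},\dots,x_{\alpha^{-1}(k)}),\qquad
\gamma_{\alpha,w}=i^ef_\alpha.
\]
Then (ii) is clear, and the three properties just listed give (i), (iii) and (iv). For null words the last sentence of the lemma is the definition, and (i)--(iv) follow from $f\boxtimes1_\emptyset=1_\emptyset=1_\emptyset\boxtimes f$ and \eqref{g1}.
\end{proof}

\begin{definition}
A \emph{$k$-label} of an object $y$ is a pair $(w,u)$, where $w$ is a word of length $k$ and $u:\val w\to y$ is an isomorphism. Define
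\begin{align*}
i(w,u)&=(iw,iu),&(v,t)(w,u)&=(vw,t\boxtimes u),\\
\alpha(w,u)&=(\alpha w,u\circ\gamma_{\alpha,w}^{-1}),&\phi_*(w,u)&=(w,\phi\circ u),
\end{align*}
where $\alpha\in\Sigma_k$ and $\phi$ is an isomorphism with source $y$.
\end{definition}

The product of labels is associative and unital, and satisfies $(i\lambda)\mu=i(\lambda\mu)=\lambda(i\mu)$ and $(\phi_*\lambda)(\psi_*\mu)=(\phi\boxtimes\psi)_*(\lambda\mu)$. By Lemma \ref{coherence}(i)--(iii), $\Sigma_k$ acts on the $k$-labels of each object, the action commutes with $i$ and $\phi_*$, and $(\alpha\lambda)(\beta\mu)=(\alpha\times\beta)(\lambda\mu)$. The labels $(0_n,1)$ are fixed by $i$ and $\Sigma_k$, and a product with such a label is again of this form.

Finally, if $\lambda=(v,t)$ labels $y$ and $\mu=(w,u)$ labels $z$, then
\begin{equation}\label{swap}
(\gamma_{y,z})_*\,\chi(\lambda\mu)=i^{|y||z|}\mu\lambda.
\end{equation}
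This follows from Lemma \ref{coherence}(iv), since
$\gamma_{y,z}\circ(t\boxtimes u)\circ\gamma_{\val v,\val w}^{-1}=i^{|y||z|}u\boxtimes t$ by naturality.

\section{Two ring spectra of labelled ads}\label{spectra}

\begin{definition}
A \emph{labelled $K$-ad} $a$ of degree $k\geq0$ is a $K$-ad $F$ of degree $k$ together with a $k$-label $a(c)$ of $F(c)$ for every oriented cell $c$, such that $a(ic)=ia(c)$. The labels of different cells are not required to be related in any way. An \emph{isomorphism} $a\to a'$ is an isomorphism $\phi$ of the underlying ads with $\phi(c)_*a(c)=a'(c)$ for all $c$.
\end{definition}

\begin{remark}\label{two}
(i) If $k\geq1$, a labelling of $F$ on a subcomplex extends to all of $K$. Indeed, choose an orientation $c$ of each remaining cell, give it the label $((F(c),\varepsilon,\dots,\varepsilon),1)$, and give $ic$ the image of this label under $i$.

(ii) There is at most one isomorphism $a\to a'$. Indeed, if $a(c)=(w,u)$ and $a'(c)=(w,u')$, then $\phi(c)=u'\circ u^{-1}$.
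\end{remark}

Let $\Rt_k$ be the $k$-fold multisemisimplicial set of labelled $\Delta^\bn$-ads of degree $k$, with faces given by restriction. Its basepoints are the trivial ads with all labels of the form $(0_n,1)$. Let $\Rc_k$ be its quotient by isomorphism. Forgetting the labels and passing to isomorphism classes give based maps
\[
R_k\xleftarrow{\ p\ }\Rt_k\xrightarrow{\ q\ }\Rc_k.
\]

For $a$ in $\Rt_k$ and $b$ in $\Rt_l$, with underlying ads $F$ and $G$, label $\alpha F$ and $FG$ by
\begin{equation}\label{lops}
(\alpha a)(c)=i^{|\alpha|}\alpha\bigl(a(\alpha_\#c)\bigr),\qquad
(ab)(c\times d)=i^{l\dim c}a(c)\,b(d).
\end{equation}
Label the unit ad by the empty word. Let $\widetilde E$ be $E$ labelled by the word $(\varepsilon)$ on the positive edge and by null words on the vertices. In these two definitions all the isomorphisms $u$ are identities. Note that both faces of $\widetilde E$ are the basepoint.

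\begin{prop}\label{rings}
With the formulas \eqref{real}, the based realizations of the $\Rt_k$ form a symmetric ring spectrum $\bMt$, and those of the $\Rc_k$ form a commutative symmetric ring spectrum $\bMc$. The maps $p$ and $q$ are ring maps, and the construction is natural for strict maps.
\end{prop}

\begin{proof}
The formulas \eqref{lops} have the same signs as \eqref{ops}. So the properties of labels listed in Section \ref{labels} show that they define actions of the symmetric groups and an associative, unital, equivariant product. These are compatible with faces, the basepoints are preserved by the actions, and a product with a basepoint is a basepoint. Isomorphisms $\phi:a\to a'$ and $\psi:b\to b'$ give isomorphisms $\alpha a\to\alpha a'$ and $ab\to a'b'$, with components $i^{|\alpha|}\phi(\alpha_\#c)$ and $i^{l\dim c}\phi(c)\boxtimes\psi(d)$. Hence the operations descend to $\Rc$.

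The main point is that the isomorphism $\theta$ of \eqref{theta} respects labels. By \eqref{swap} and \eqref{sign}, it takes the label of $\chi(ab)$ at $d\times c$ to
\[
i^N(\gamma_{F(c),G(d)})_*\,\chi\bigl(a(c)b(d)\bigr)
=i^{N+(r-k)(s-l)}b(d)a(c)=(ba)(d\times c).
\]
Thus $\chi(ab)\cong ba$, and the product of $\Rc$ is commutative. If $b=\widetilde E$, then each $G(d)$ is $\varepsilon$, $i\varepsilon$ or $\emptyset$, so every component of $\theta$ is an identity by \eqref{g1}. Thus $\chi(a\widetilde E)=\widetilde Ea$ already in $\Rt$, which is centrality. This gives the two ring spectra, and $p$ and $q$ preserve all the structure by construction.

A strict map acts on a labelled ad by being applied to the ad, to the letters of the words and to the isomorphisms $u$. It preserves the $\gamma_{\alpha,w}$, since these are built from $\gamma$, $\boxtimes$ and $i$. It therefore commutes with all the constructions above.
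\end{proof}

\begin{remark}
By Remark \ref{transport}, each isomorphism class has exactly one member in which every $u$ is an identity. So a simplex of $\Rc_k$ is simply an ad together with, for each cell, a word of length $k$ whose value is the value of the ad on that cell.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains to show that $p$ and $q$ are weak equivalences in positive levels. We work in one simplicial direction at a time. Fix $k\geq1$ and a $(k-1)$-fold multi-index $\bm$, put $P=\Delta^\bm$, and consider the maps of semisimplicial sets
\begin{equation}\label{slice}
(R_k)_{\bullet,\bm}\xleftarrow{\ p\ }(\Rt_k)_{\bullet,\bm}\xrightarrow{\ q\ }(\Rc_k)_{\bullet,\bm}.
\end{equation}
If $L$ is a subcomplex of $\Delta^n$, then by (A1) a map from $L$ to the left-hand term is an $(L\times P)$-ad, and a map to the middle term is a labelled $(L\times P)$-ad.

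Say that a map of semisimplicial sets has the \emph{lifting property} if it has the right lifting property with respect to $\partial\Delta^n\subset\Delta^n$ for all $n\geq0$. A semisimplicial set is \emph{Kan} if every horn in it has a filler. We write $\|\cdot\|$ for unbased geometric realization.

\begin{lemma}\label{lift}
Both maps in \eqref{slice} have the lifting property, and $(\Rt_k)_{\bullet,\bm}$ is Kan.
\end{lemma}

\begin{lemma}\label{prism}
If a map $f:X\to Y$ of semisimplicial sets has the lifting property and $X$ is Kan, then $\|f\|$ is a homotopy equivalence.
\end{lemma}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
By the lemmas, the maps \eqref{slice} realize to homotopy equivalences for every $\bm$. A map of semisimplicial spaces which is a weak equivalence in each degree realizes to a weak equivalence \cite[Theorem 2.2]{ERW}. Applying this in each of the other $k-1$ directions shows that
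\[
\|R_k\|\leftarrow\|\Rt_k\|\to\|\Rc_k\|
\]
are weak equivalences. In each of these CW complexes the basepoint simplices form a subcomplex $\|*\|^k$, where $*$ has one simplex in each degree. The space $\|*\|$ is simply connected and acyclic, so the subcomplex is contractible and collapsing it is a homotopy equivalence.

Hence the ring maps $p$ and $q$ of Proposition \ref{rings} are weak equivalences in all levels $k\geq1$. In particular they induce isomorphisms on the groups $\operatorname{colim}_k\pi_{n+k}$ of the $k$-th spaces, and such maps are stable equivalences (\cite[Theorem 3.1.11]{HSS}, \cite[Proposition 8.8]{MMSS}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
A lifting problem for $p$ is an ad on $\Delta^n\times P$ which is labelled on $\partial\Delta^n\times P$. It is solved by Remark \ref{two}(i).

A lifting problem for $q$ is given by a labelled ad $a$ on $\Delta^n\times P$ and a labelled ad $b$ on $\partial\Delta^n\times P$ which are isomorphic over $\sigma\times P$ for each proper face $\sigma$. By Remark \ref{two}(ii) these isomorphisms agree on overlaps, so together they give an isomorphism $\phi$ from the restriction of $a$ to $b$. Let $\phi$ be the identity on the remaining cells, and transport $a$ and its labels along $\phi$ (Remark \ref{transport}). The result extends $b$ and is isomorphic to $a$, as required.

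For the Kan condition we argue as for \cite[Lemma 15.12]{LM1}. Let $\Lambda\subset\Delta^n$ be a horn. By Remark \ref{two}(i) it suffices to extend a $(\Lambda\times P)$-ad $F$ to $\Delta^n\times P$. By (A2), $F$ extends to $\Lambda\times I\times P$. Since $\Lambda$ is a PL $(n-1)$-ball, there is a PL homeomorphism $\Lambda\times I\to\Delta^n$ which is the identity on $\Lambda\times0=\Lambda$ and takes $(\partial\Lambda\times I)\cup(\Lambda\times1)$ onto the missing face. This makes $\Lambda\times I\times P$ a subdivision of $\Delta^n\times P$, with $\Lambda\times P$ as a common subcomplex. Now (A3) gives the extension.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prism}]
This is a standard kind of argument; compare \cite{RS}. By induction over skeleta, $f$ has the right lifting property with respect to all inclusions. In particular it has a section $g$.

The usual triangulation of the prisms $\Delta^n\times I$ makes $\|X\|\times I$ the realization of a semisimplicial set $C$, which contains $X\times0$ and $X\times1$. Each prism is obtained from $(\Delta^n\times0)\cup(\partial\Delta^n\times I)$ by filling $n+1$ horns. Since $X$ is Kan, the identity of $X=X\times0$ extends to a map $h:C\to X$.

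Glue two copies of $C$ along $X\times1$. The result $D$ realizes to a cylinder on $\|X\|$, and $H=h\cup h:D\to X$ is the identity on both of its ends. Since $f\circ gf=f$, the map $fH:D\to Y$ lifts through $f$ to a map $D\to X$ which is the identity on one end and $gf$ on the other. So $\|g\|\circ\|f\|$ is homotopic to the identity, and $\|f\|\circ\|g\|$ is equal to the identity.
\end{proof}

\end{document}
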